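\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Tight bounds for testing shape-restricted properties\\ with conditional samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the conditional sampling model, an algorithm examines an unknown distribution over $\{1,\ldots,n\}$ by sampling from its restrictions to chosen subsets. Fischer, Lachish and Vasudev showed that every $L$-decomposable property can be $\eps$-tested with $L/\poly(\eps)$ adaptive queries, or with $L\cdot\poly(\log n,1/\eps)$ non-adaptive ones. For the wider class of properties $k$-characterized by atlases, they gave an adaptive test with $k\cdot\poly(\log n,1/\eps)$ queries.

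We determine all three worst-case complexities up to constant factors. They are $\Theta(L/\eps^2)$, $\Theta((L+\log n)/\eps^2)$ for $L\ge3$, and $\Theta(k\eps^{-3}\log(1+\eps n/k))$ respectively. The case $k=1$ of the last bound settles the worst-case adaptive complexity of label-invariant properties.

The upper bounds rest on two procedures. The first is an identity test that tolerates an error proportional to $\eps$, and whose queries can be made before the hypothesis is known. The second estimates the probabilities of many elements together, paying a logarithmic cost once for the whole batch.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

Many families of distributions over $[n]=\{1,\ldots,n\}$, including the monotone, unimodal and log-concave ones, share a structural feature: the domain can be cut into a small number $L$ of intervals, each of which is light or nearly uniform. Canonne, Diakonikolas, Gouleakis and Rubinfeld \cite{CDGR} called such families \emph{$L$-decomposable}, and gave one test that handles all of them. With ordinary samples, a polynomial dependence on $n$ is needed already for uniformity \cite{Pan}. See \cite{CDKL} for nearly tight bounds for histograms.

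The \emph{conditional} model of Chakraborty et al.\ \cite{CFGM} and Canonne et al.\ \cite{CRS} removes this obstacle. Fischer, Lachish and Vasudev \cite[Theorems 7.4 and 7.5]{FLV} proved that decomposable properties can be tested, and their members learned, with $\sqrt{nL}/\poly(\eps)$ ordinary samples, $L/\poly(\eps)$ adaptive conditional samples, or $L\cdot\poly(\log n,1/\eps)$ non-adaptive conditional samples. They also introduced properties \emph{$k$-characterized by atlases}, which include both the decomposable and the label-invariant properties, and tested these with $k\cdot\poly(\log n,1/\eps)$ adaptive queries \cite[Theorem 9.4]{FLV}.

Several related problems are now better understood. Identity to a known distribution can be tested with $\tilde O(1/\eps^2)$ adaptive queries \cite{FJOPS}. Narayanan \cite{Nar} gave a tolerant identity test with $\tilde O(1/\eps^4)$ queries, which combined with a standard learner handles decomposable properties with $O(L/\eps^2)+\tilde O(1/\eps^4)$ queries. In the non-adaptive model, uniformity requires $\Omega(\log n)$ queries \cite{ACK}, and $\tilde O(\log n/\eps^2)$ suffice \cite{KT}. Kamath \cite{Kam} recently extended this upper bound to non-tolerant identity and equivalence testing, and proved an $\Omega(\log n/\eps^2)$ lower bound for equivalence.

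For label-invariant properties, where $k=1$, Adar, Fischer and Levi \cite{AFL} proved an upper bound of $\tilde O(\eps^{-7})\log n\log\log n$ and a lower bound of $\Omega(\log n/\eps)$. Their factor $\log\log n$ is the cost of estimating the probability of one element, which they showed to be necessary for that task.

\subsection{Results and techniques}

We replace each of the three conditional bounds of \cite{FLV} with the optimal one; see Table \ref{tab}. The upper bounds are Theorems \ref{thm:main} and \ref{thm:atlas}, and the lower bounds are Theorems \ref{thm:lowerA} and \ref{thm:lowerN}. In particular, giving up adaptivity for a decomposable property costs only an additive $O(\log n/\eps^2)$ queries.

\begin{table}[h]
\caption{Query complexity of the hardest property in each class, for $L,k\le n$.}\label{tab}
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|m{3.3cm}|c|m{4.7cm}|m{3.1cm}|}
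\hline
&This paper&Earlier upper bounds&Earlier lower bounds\\ \hline
$L$-decomposable,\newline adaptive&$\Theta\big(\frac L{\eps^2}\big)$&$L/\poly(\eps)$ \cite{FLV}\newline $O(\frac L{\eps^2})+\tilde O(\frac1{\eps^4})$ via \cite{Nar}&$\Omega(L+\eps^{-2})$\newline\cite{CFGM,CRS}\\ \hline
$L$-decomposable,\newline non-adaptive, $L\ge3$&$\Theta\big(\frac{L+\log n}{\eps^2}\big)$&$L\cdot\poly(\log n,1/\eps)$ \cite{FLV}&the above, and\newline $\Omega(\log n)$ \cite{ACK}\\ \hline
$k$-characterized by\newline atlases, adaptive&$\Theta\big(\frac k{\eps^3}\log(1+\frac{\eps n}k)\big)$&$k\cdot\poly(\log n,1/\eps)$ \cite{FLV}\newline $\tilde O(\eps^{-7})\log n\log\log n$\newline for $k=1$ \cite{AFL}&$\Omega(\log n/\eps)$\newline for $k=1$ \cite{AFL}\\ \hline
\end{tabular}
\end{center}
\end{table}

Here $L$ stands for $L(c\eps,n)$, where $c>0$ is an absolute constant. It takes the place of $1/4000$ in \cite{FLV}; ours is smaller and is not optimized. We do not improve the bound for ordinary samples, and we do not consider running time. The non-adaptive upper bound also holds for $L\le2$, but we do not claim that it is tight there.

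For decomposable properties we first learn a hypothesis $\nu$, and then verify it without any reference to intervals. As in \cite{CRS,FJOPS,Nar}, we compare an element with a set of elements that are lighter under $\nu$. We draw this set from a single ``layer'' of $\nu$, so that an error in $\nu$ affects the comparisons only in proportion to its weight. To collect the evidence we use a form of Levin's work investment strategy (see \cite{Gol}) in which the costs decay geometrically. The non-adaptive version queries random sets of all densities, as in \cite{CFGM,KT,Kam}. It makes a comparison only after seeing a collision, which keeps the noise from accumulating over the $\log n$ densities.

For atlases, we write the probability of an element as the ratio of its chance of winning a pairwise query to its expected position in a weighted random ordering of $[n]$. Running the approximate counter of Morris \cite{Mor} along that ordering estimates the positions of $s$ elements with an expected $s+O(\log n)$ queries in total. We combine estimates of different precisions by the multilevel Monte Carlo method \cite{Gil}; a related use of several precisions appears in \cite{Nar}. The outcome is accurate for all partitions into $k$ intervals simultaneously.

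The adaptive lower bounds embed a hard linear code in a distribution, an idea used in \cite{CFGM,AFL}. We arrange for every bit to cost $\Omega(1/\eps^2)$ queries. For learning an unrestricted distribution, an $\Omega(n/\eps^2)$ bound appears in \cite{KSTV}. The non-adaptive lower bound follows the scheme of \cite{ACK,Kam}, with a random interval in place of a random support.

\section{Preliminaries}

Throughout, $n\ge8$ and $0<\eps\le1$. Logarithms are in base $2$, all implicit constants are absolute, and $u_+=\max\{u,0\}$. We use the distance $d(\mu,\chi)=\sum_x|\mu(x)-\chi(x)|$. For a function $f$ on $[n]$ we write $f(S)=\sum_{x\in S}f(x)$.

A \emph{conditional query} to $\mu$ is a set $S\subseteq[n]$, answered by a fresh sample of $\mu$ conditioned on $S$. As in \cite{CFGM,FLV}, the answer is uniform on $S$ when $\mu(S)=0$. Empty queries are skipped. An algorithm is \emph{non-adaptive} if it chooses all its queries before seeing any answer. An \emph{$\eps$-test} for a property $\cC$ accepts every $\mu\in\cC$ and rejects every $\mu$ with $d(\mu,\cC)>\eps$, each with probability at least $2/3$.

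\begin{definition}[\cite{CDGR}]
A distribution $\mu$ is \emph{$(\gamma,L)$-decomposable} if $[n]$ can be partitioned into at most $L$ intervals $I$, each satisfying $\mu(I)\le\gamma/L$ or $\max_I\mu\le(1+\gamma)\min_I\mu$. For a function $L(\gamma,n)$, a property is \emph{$L$-decomposable} if its members over $[n]$ are $(\gamma,L(\gamma,n))$-decomposable for every $\gamma>0$.
\end{definition}

\begin{definition}[\cite{FLV}]
The \emph{atlas} of $\mu$ over an interval partition $\cI$ consists of $\cI$ and, for each $I\in\cI$, the multiset of values of $\mu$ on $I$. Its \emph{length} is $|\cI|$, and any distribution with this atlas \emph{conforms} to it. A property $\cC$ is \emph{$k$-characterized by atlases} if for all $\gamma>0$ and $n$ there is a set of atlases of length at most $k(\gamma,n)$ such that every member of $\cC$ over $[n]$ conforms to one of them, and every distribution conforming to one of them is within distance $\gamma$ of $\cC$.
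\end{definition}

\subsection{Large deviation bounds}

We use the following standard facts; see \cite{BLM,DL}. The third combines the bounded differences inequality with the sub-Gaussian maximal inequality.

\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}
\item The average of $s$ independent variables in $[-1,1]$ deviates from its mean by $\delta$ or more, in a given direction, with probability at most $e^{-s\delta^2/2}$.
\item A sum $X$ of independent variables in $[0,a]$ satisfies $\Pr[X<\E X/2]\le e^{-\E X/(8a)}$.
\item Let $Y_1,\ldots,Y_J$ be functions of independent uniform signs, each changing by at most $2c_i$ when the $i$th sign is flipped. Then $\E\max_jY_j\le\max_j\E Y_j+(2\ln J\cdot\sum_ic_i^2)^{1/2}$.
\item If $\hat\mu$ is the empirical distribution of $s$ samples of $\mu$, and $\mathcal F$ is a family of sets of VC dimension at most $V$, then $\E\max_{S\in\mathcal F}|\hat\mu(S)-\mu(S)|=O(\sqrt{V/s})$.
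\end{enumerate}
\end{lemma}

\subsection{Basic distribution procedures}

For disjoint sets $P_1,\ldots,P_r$, the empirical distribution of $s$ samples satisfies
\begin{equation}\label{eq:emp}
\E\sum_i|\hat\mu(P_i)-\mu(P_i)|\le\sum_i\sqrt{\mu(P_i)/s}\le\sqrt{r/s}.
\end{equation}
Our hypotheses come from the usual minimum distance estimate \cite{DL}.

\begin{lemma}\label{lem:learn}
From $O(L/\eps^2)$ unconditional samples one can construct a distribution $\nu$ such that, if $\mu$ is $(\gamma,L)$-decomposable, then $d(\mu,\nu)\le9\gamma+\eps$ with probability at least $9/10$.
\end{lemma}
\begin{proof}
An \emph{$L$-histogram} is a distribution that is constant on each part of a partition into at most $L$ intervals. Averaging $\mu$ over the intervals of its decomposition gives an $L$-histogram $\chi$ with $d(\mu,\chi)\le3\gamma$: the light intervals contribute at most $2\gamma$, and the others at most $\gamma$.

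Let $\mathcal F$ consist of the unions of at most $2L$ intervals, so its VC dimension is at most $4L$. Put $\|f\|=2\max_{S\in\mathcal F}|f(S)|$. For a difference of two distributions this is at most their distance, with equality for two $L$-histograms. Let $\nu$ be an $L$-histogram minimizing $\|\nu-\hat\mu\|$. Then $d(\nu,\chi)\le2\|\chi-\hat\mu\|\le6\gamma+2\|\mu-\hat\mu\|$. Lemma \ref{lem:tools}(4) and Markov's inequality finish the proof.
\end{proof}

\section{Layers and how to probe them}

In this section and the next two, $\nu$ is an explicit distribution and $\mu$ is unknown. Relabel the domain so that $\nu(1)\ge\cdots\ge\nu(n)$, and put $T(x)=\sum_{y\ge x}\nu(y)$.

\begin{definition}[layers]
For $t\ge0$, the \emph{layer} $G_t$ is $\{x:2^{-t-1}<T(x)\le2^{-t}\}$. It is \emph{wide} if $|G_t|\ge5$, and \emph{active} if it is wide and $2^{-t}\ge16\eps$. For a wide layer we put $W_t=\nu(G_{t+1})$ and $a_t=\max_{y\in G_{t+1}}\nu(y)$.
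\end{definition}

\begin{observation}\label{obs:layers}
Always $\nu(\bigcup_{u\ge t}G_u)\le2^{-t}$. If $G_t$ is wide, then $2^{-t-3}<W_t\le2^{-t-1}$, and $a_t\le\nu(x)<4W_t$ for all $x\in G_t$.
\end{observation}
\begin{proof}
The first statement is immediate. Let $z$ be the last element of a wide layer $G_t$. The other elements weigh less than $2^{-t-1}$ together. Hence all elements weigh less than $2^{-t-1}$, and $\nu(z)<2^{-t-3}$. So the elements after $z$ weigh more than $3\cdot2^{-t-3}$, of which at most $2^{-t-2}$ lies outside $G_{t+1}$.
\end{proof}

Let $\cP$ be the partition whose parts are the wide layers, the single elements of the other layers, and the set on which $\nu$ vanishes. Write $d_\cP(\mu,\nu)=\sum_{P\in\cP}|\mu(P)-\nu(P)|$. We call $\mu$ \emph{regular} if $d_\cP(\mu,\nu)\le170\eps$, which holds in particular when $d(\mu,\nu)\le\eps$. An active layer has $W_t>2\eps$, so for a regular $\mu$ it satisfies
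\begin{equation}\label{eq:reg}
\mu(G_t)\le 8W_t+170\eps\le93W_t.
\end{equation}

\begin{lemma}\label{lem:coarse}
Using $\lceil\eps^{-2}\rceil$ unconditional samples, one can accept if $d(\mu,\nu)\le\eps$ and reject if $\mu$ is not regular, each with probability at least $19/20$.
\end{lemma}
\begin{proof}
Accept if $d_\cP(\hat\mu,\nu)\le160\eps$. We have $\sum_P\sqrt{\nu(P)}\le\sum_t2\cdot2^{-t/2}<7$. Couple each sample with a sample of $\nu$, so that the two differ with probability $d(\mu,\nu)/2$. Applying \eqref{eq:emp} to $\nu$ gives $\E d_\cP(\hat\mu,\nu)\le d(\mu,\nu)+7\eps$, and Markov's inequality proves the first claim.

If $\mu$ is not regular, some fixed union $S$ of parts has $\mu(S)-\nu(S)>85\eps$. By Chebyshev's inequality, $\hat\mu(S)\ge\mu(S)-5\eps$ with probability at least $99/100$, and then we reject.
\end{proof}

For $x$ in an active layer $G_t$, define its \emph{visible excess} by
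\[
b(x)=\left(\frac{\mu(x)-\nu(x)}2-\mu(x)\frac{|\mu(G_{t+1})-W_t|}{W_t}\right)_+ .
\]
Put $b(x)=0$ for all other $x$.

\begin{lemma}\label{lem:excess}
If $\mu$ is regular, then $\sum_xb(x)\ge d(\mu,\nu)/4-O(\eps)$.
\end{lemma}
\begin{proof}
The values $(\mu(x)-\nu(x))_+$ sum to $d(\mu,\nu)/2$. The wide inactive layers have total $\nu$-weight below $16\eps$, so the elements outside the active layers contribute at most $16\eps+d_\cP(\mu,\nu)$ to this sum. Every layer is a union of parts of $\cP$, so by \eqref{eq:reg} the subtracted terms in $b$ total at most $93d_\cP(\mu,\nu)$.
\end{proof}

We will compare an element of $G_t$ with a random subset of $G_{t+1}$. A \emph{density} is a number $\alpha=2^{-j}$ with $j\in\{0,\ldots,\lceil\log n\rceil\}$. An \emph{$\alpha$-random set} contains each element of $[n]$ independently with probability $\alpha$.

When an active layer $G_t$ and a density $\alpha$ are understood, we write $M=\alpha W_t$, and call $\alpha$ \emph{admissible} if $M\ge a_t$. For $v\ge a_t$, let $\alpha_t(v)$ be the least density with $M\ge\min\{v,W_t\}$. It is admissible, and since $W_t/n\le a_t$ it satisfies
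\begin{equation}\label{eq:scale}
\min\{v,W_t\}\le M\le2v.
\end{equation}

\begin{definition}[probe]
Let $G_t$ be active, let $\alpha$ be admissible, and let $U$ be an $\alpha$-random set. Cut $G_{t+1}$ into consecutive \emph{chunks} of $1/\alpha$ elements, the last one possibly shorter. In each chunk that meets $U$, consider the first element of $U$. If it is the $i$th element of the chunk, select it with probability $1/(3(1-\alpha)^{i-1})$. The set $B$ of selected elements is the \emph{$(t,\alpha)$-probe} extracted from $U$.
\end{definition}

The selection probability is at most $e/3<1$, where we read $0^0=1$.

\begin{observation}\label{obs:probe}
Different chunks are independent, and $\Pr[y\in B]=\alpha/3$ for every $y\in G_{t+1}$. Always $\nu(B)\le2M$. Given $B$, every $y\notin B$ lies in $U$ with probability at most $3\alpha/2$.
\end{observation}
\begin{proof}
The first statement holds by construction. The largest $\nu$-value in a chunk is at most the average in the preceding chunk, so $\nu(B)\le a_t+\alpha W_t\le2M$. If $y\notin G_{t+1}$, or if its chunk has a selected element, then the probability in the last statement is at most $\alpha$. Otherwise we have conditioned its chunk on an event of probability at least $2/3$.
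\end{proof}

For $x\in G_t$, the comparison with $B$ is made through the function
\[
g_{x,B}=\frac{\nu(B)\one_{\{x\}}-\nu(x)\one_B}{2M+\nu(x)}:[n]\to[-1,1].
\]
Let $e(y)=(\nu(y)-\mu(y))_+$ and $\rho(x)=(\mu(x)-\nu(x))_+/\mu(x)$, where $0/0=0$.

\begin{lemma}\label{lem:compare}
Let $x\in G_t$, and let $B$ be a $(t,\alpha)$-probe. For a set $Q\supseteq B\cup\{x\}$, let $\theta$ be the mean of $g_{x,B}$ on an answer to the query $Q$.
\begin{enumerate}
\item Always $\theta_+\le\rho(x)+e(B)/(2M)$.
\item Suppose that $b(x)>0$ and $\nu(x)\le4M$. There is a quantity $Y=Y(x,B)\ge0$ with $\E_BY\ge b(x)/18$, such that $Y>0$ implies $\mu(B)\le4M$ and $\theta\ge Y/\mu(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu(Q)=0$, then $\theta\le\nu(B)/(2M)=e(B)/(2M)$. Otherwise
\[
\theta=\frac{\mu(x)\nu(B)-\nu(x)\mu(B)}{(2M+\nu(x))\mu(Q)}.
\]
The numerator is at most
\[
(\mu(x)-\nu(x))_+\nu(B)+\min\{\mu(x),\nu(x)\}(\nu(B)-\mu(B))\le\mu(x)\big(2M\rho(x)+e(B)\big),
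\]
which proves the first item.

For the second, put $v=\max\{\nu(x),\mu(x)/2\}$ and $Y=(\mu(x)\nu(B)-v\mu(B))_+/(6M)$. If $Y>0$, then $\mu(B)\le2\nu(B)\le4M$ and $\theta\ge Y/\mu(Q)$. Since $v\le\mu(x)$ and $\mu(x)-v\ge(\mu(x)-\nu(x))/2$, dropping the positive part gives
\[
\E_BY\ge\frac{\alpha}{18M}\big(\mu(x)W_t-v\mu(G_{t+1})\big)\ge\frac{b(x)}{18}.\qedhere
\]
\end{proof}

\section{Verifying a hypothesis}

\begin{definition}[verifier]
A \emph{$C$-verifier} is given $\nu$, $\eps$ and conditional access to $\mu$. It accepts if $d(\mu,\nu)\le\eps$ and rejects if $d(\mu,\nu)>C\eps$, each with probability at least $9/10$.
\end{definition}

Both of our verifiers compute a score and compare it with a threshold.

\begin{lemma}\label{lem:score}
Let $C_1\ge2$. Suppose that a score $X$ is a sum of independent variables in $[0,1]$, that $\E X\le C_1$ when $d(\mu,\nu)\le\eps$, and that $\E X\ge d(\mu,\nu)/(C_1\eps)-C_1$ when $\mu$ is regular. Then accepting exactly when $X\le20C_1$ and the test of Lemma \ref{lem:coarse} accepts gives a $41C_1^2$-verifier.
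\end{lemma}
\begin{proof}
Completeness follows from Markov's inequality and Lemma \ref{lem:coarse}, which also handles irregular inputs. If $\mu$ is regular and $d(\mu,\nu)>41C_1^2\eps$, then $\E X>40C_1$. The variance of $X$ is at most its mean, so $\Pr[X\le20C_1]\le4/\E X\le1/20$.
\end{proof}

The score should reflect the average of $\theta_+$ over many comparisons, and we cannot afford to make all of them precise. For an accuracy $0<\eta\le1$, the \emph{levels} are $i=0,\ldots,\lfloor\log(1/\eta)\rfloor$, and we put $s_i=\lceil8(i+1)/(2^i\eta)^2\rceil$. A \emph{level-$i$ trial} of a random variable averages $s_i$ independent copies of it, and \emph{raises a flag} if the average exceeds $2^i\eta$. We will run $2^i$ trials at level $i$. Note that
\begin{equation}\label{eq:cost}
\sum_i2^i(s_i+2)=O(1/\eta^2).
\end{equation}

\begin{lemma}\label{lem:flags}
For a variable in $[-1,1]$ with mean $\theta$, let $f_i$ be the probability of a flag at level $i$. Then
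\[
\frac{\theta_+}{4\eta}-\frac12\le\sum_i2^if_i\le\frac{4\theta_+}\eta+2.
\]
\end{lemma}
\begin{proof}
The levels with $2^i\eta<2\theta$ contribute at most $4\theta_+/\eta$. At any other level $f_i\le e^{-i-1}$ by Lemma \ref{lem:tools}(1), and $\sum_i2^ie^{-i-1}<2$. For the lower bound, the levels with $2^{i+1}\eta\le\theta$ have $f_i\ge1/2$, and their weights $2^i$ sum to at least $\theta_+/(2\eta)-1$.
\end{proof}

\begin{algo}[adaptive score]\label{alg:A}
For every level $i$ of the accuracy $\eta=\eps$, do the following $2^i$ times.
\begin{enumerate}
\item Draw $x$ from $\mu$. Continue only if it lies in an active layer $G_t$.
\item Generate a $(t,\alpha_t(\nu(x)))$-probe $B$.
\item Run a level-$i$ trial of $g_{x,B}$ on answers to the query $B\cup\{x\}$. If it raises a flag, add $1$ to the score.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:verA}
There is an adaptive $O(1)$-verifier making $O(1/\eps^2)$ queries.
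\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:score} to Algorithm \ref{alg:A}, whose cost is given by \eqref{eq:cost}. Let $\theta$ be the mean in the last step, with $\theta=0$ if that step is not reached. By Lemma \ref{lem:flags}, the expected score lies between $\E\theta_+/(4\eps)-1/2$ and $4\E\theta_+/\eps+2$.

If $d(\mu,\nu)\le\eps$, then Lemma \ref{lem:compare}(1) and \eqref{eq:reg} give
\[
\E\theta_+\le\sum_x\mu(x)\rho(x)+\sum_{G_t\text{ active}}\mu(G_t)\frac{e(G_{t+1})}{6W_t}=O(\eps).
\]
Now let $\mu$ be regular. By \eqref{eq:scale} and Observation \ref{obs:layers}, $\nu(x)/4\le M\le2\nu(x)$. If $b(x)>0$ and $Y>0$, then $\mu(B\cup\{x\})\le\mu(x)+4M\le9\mu(x)$. Lemma \ref{lem:compare}(2) therefore gives $\E\theta_+\ge\sum_xb(x)/162$, and Lemma \ref{lem:excess} concludes the proof.
\end{proof}

\section{A verifier for the non-adaptive conditional model}

We now have to choose the queries without knowing $x$, or even $\nu$. We query random sets and discard the irrelevant answers. For layer $t$ this loses a factor of $2^t$. However, that layer has weight at most $2^{-t}$, so we can treat it with lower accuracy, which more than makes up for the loss.

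\begin{algo}[non-adaptive score]\label{alg:N}
For every $t\ge0$ with $2^{-t}\ge16\eps$, every density $\alpha$, and every level $i$ of the accuracy $\eta_t=2^{3t/4}\eps$, do the following $2^i$ times.
\begin{enumerate}
\item Draw independent $\alpha$-random sets $A$ and $U$. Query $A\cup U$ exactly $1000\cdot2^t(s_i+2)$ times.
\item Continue only if $G_t$ is active and $\alpha$ is admissible. Extract a $(t,\alpha)$-probe $B$ from $U$, and retain the answers that lie in $Q=(A\cap G_t)\cup B$.
\item Continue only if at least $s_i+2$ answers are retained, and the first two are the same element $x\in A\cap G_t$.
\item Run a level-$i$ trial of $g_{x,B}$ on the next $s_i$ retained answers. If it raises a flag, add $2^{-t/4}$ to the score.
\end{enumerate}
\end{algo}

Fix an active $G_t$ and an admissible $\alpha$. Given $A,U,B$, let $p$ be the law of a retained answer, with $p=0$ if no answer can be retained. When nonzero, $p$ is the law of an answer to the query $Q$. Let $\pi_i$ be the probability that enough answers are retained at level $i$. The values of the retained answers are independent of their positions, so the expected number of flags for the pair $(t,\alpha)$ is
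\begin{equation}\label{eq:flags}
\sum_{x\in G_t}\alpha\,\E\Big[p(x)^2\sum_i2^i\pi_if_i\ \Big|\ x\in A\Big],
\end{equation}
where $f_i$ refers to $g_{x,B}$ under $p$. We also note that
\begin{equation}\label{eq:weight}
2^{-t/4}/(W_t\eta_t)=\Theta(1/\eps).
\end{equation}

\begin{lemma}[completeness]\label{lem:Ncomp}
If $d(\mu,\nu)\le\eps$, then the expected score of Algorithm \ref{alg:N} is $O(1)$.
\end{lemma}
\begin{proof}
Put $v(x)=\mu(x)+\nu(x)$, so that $v(x)\ge a_t$ for $x\in G_t$. We claim that
\begin{equation}\label{eq:collision}
\E[p(x)^2\mid x\in A]=O\big(\min\{1,v(x)^2/M^2\}\big),
\end{equation}
and that the same holds if we also condition on $y\in B$, for any fixed $y\in G_{t+1}$.

This is trivial if $M<4a_t$, so assume otherwise. Let $u=\min\{\mu,\nu\}$ pointwise. Then $u(G_{t+1})\ge W_t-\eps\ge W_t/2$. Even with one chunk omitted, $u(B)$ is a sum of independent variables in $[0,a_t]$ with mean at least $M/6-a_t/3\ge M/12$. By Lemma \ref{lem:tools}(2), under either conditioning,
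\[
\Pr[\mu(B)<M/24]\le \exp(-M/(96a_t))=O(a_t^2/M^2).
\]
Outside this event $p(x)\le24\mu(x)/M$. This proves the claim.

Expanding $e(B)$ as a sum over $y\in G_{t+1}$, we see that $\E[p(x)^2e(B)/M\mid x\in A]$ is at most $e(G_{t+1})/W_t$ times the right side of \eqref{eq:collision}. Moreover, the values of $M$ form a geometric sequence, so
\[
\sum_\alpha\alpha\min\{1,v(x)^2/M^2\}=\frac1{W_t}\sum_\alpha\min\{M,v(x)^2/M\}\le\frac{4v(x)}{W_t}.
\]
Now sum \eqref{eq:flags} over $\alpha$, using $\pi_i\le1$ and Lemmas \ref{lem:flags} and \ref{lem:compare}(1). The expected number of flags for layer $t$ is
\[
O\left(\sum_{x\in G_t}\frac{v(x)}{W_t}\Big(1+\frac{\rho(x)+e(G_{t+1})/W_t}{\eta_t}\Big)\right)
=O\left(1+\frac1{W_t\eta_t}\sum_{y\in G_t\cup G_{t+1}}|\mu(y)-\nu(y)|\right).
\]
Here we used $v(G_t)=O(W_t)$ and $v(x)\rho(x)\le2(\mu(x)-\nu(x))_+$. Multiply by $2^{-t/4}$, apply \eqref{eq:weight}, and sum over $t$.
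\end{proof}

\begin{lemma}[soundness]\label{lem:Nsound}
If $\mu$ is regular, then the expected score of Algorithm \ref{alg:N} is at least $\Omega(d(\mu,\nu)/\eps)-O(1)$.
\end{lemma}
\begin{proof}
Fix $x\in G_t$ with $b(x)>0$. All terms of \eqref{eq:flags} are nonnegative, and for this $x$ we keep only the term with $\alpha=\alpha_t(\mu(x))$. By \eqref{eq:reg}, \eqref{eq:scale} and Observation \ref{obs:layers}, we have $M/2\le\mu(x)\le93M$ and $\nu(x)\le4M$. So Lemma \ref{lem:compare}(2) applies.

Condition on $x\in A$ and on a value of $B$ with $Y>0$, so that $\mu(B)\le4M$. The expected $\mu$-weight of $(A\cap G_t)\setminus\{x\}$ is at most $93M$. By Observation \ref{obs:probe}, the expected $\mu$-weight of $(A\cup U)\setminus(B\cup\{x\})$ is at most $5\alpha/2$. With probability at least $1/2$, neither weight exceeds four times its bound. In that case, as $\alpha<8\cdot2^tM$,
\[
M/2\le\mu(Q)\le469M,\qquad\mu(A\cup U)\le97M+10\alpha\le177\cdot2^tM.
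\]
An answer is then retained with probability at least $2^{-t}/354$, so $\pi_i\ge1/2$ by Markov's inequality for the waiting time. Also $p(x)\ge1/938$, and the mean of $g_{x,B}$ is at least $Y/(469M)$.

By Lemma \ref{lem:flags}, the term that we kept is at least
\[
\Omega(\alpha)\cdot\E_B\Big(\frac Y{1876M\eta_t}-\frac12\Big)_+\ge\Omega\Big(\frac{b(x)}{W_t\eta_t}\Big)-O\Big(\frac{\mu(x)}{W_t}\Big).
\]
Sum this over $x$, and over $t$ with weights $2^{-t/4}$. By \eqref{eq:reg} and \eqref{eq:weight}, the total is at least $\Omega(\sum_xb(x)/\eps)-O(1)$. Lemma \ref{lem:excess} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:verN}
There is a non-adaptive $O(1)$-verifier making $O(\log n/\eps^2)$ queries, all chosen independently of $\nu$.
\end{lemma}
\begin{proof}
Combine Lemmas \ref{lem:score}, \ref{lem:Ncomp} and \ref{lem:Nsound}. The hypothesis, including the relabeling of the domain, is used only in processing the answers. By \eqref{eq:cost}, the number of queries is $O(\log n)\sum_t2^t/\eta_t^2=O(\log n/\eps^2)\sum_t2^{-t/2}$.
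\end{proof}

\section{Optimal algorithms for decomposable distributions and properties}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that each of the following tasks can be performed with $O(L/\eps^2)$ adaptive conditional queries, or with $O((L+\log n)/\eps^2)$ non-adaptive conditional queries.
\begin{enumerate}
\item Output a distribution or reject, with the following guarantees. If $\mu$ is $(c\eps,L)$-decomposable, then with probability at least $2/3$ the output is within distance $\eps$ of $\mu$. For every $\mu$, the probability of an output at distance more than $\eps$ from $\mu$ is at most $1/3$.
\item $\eps$-test any given $L$-decomposable property, where $L=L(c\eps,n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be a constant for which Lemmas \ref{lem:verA} and \ref{lem:verN} give $C$-verifiers, and put $c=1/(20C)$. Obtain $\nu$ from Lemma \ref{lem:learn} with accuracy $c\eps$. Run the appropriate verifier on $\nu$ with parameter $\eps/(2C)$, using separate samples. Output $\nu$ if the verifier accepts, and reject otherwise. The queries of Lemma \ref{lem:verN} do not depend on $\nu$, so with that verifier the whole algorithm is non-adaptive.

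If $\mu$ is $(c\eps,L)$-decomposable, then with probability at least $4/5$ we have $d(\mu,\nu)\le10c\eps=\eps/(2C)$ and the verifier accepts. For any $\mu$, a hypothesis at distance more than $\eps/2$ is output with probability at most $1/10$. This proves the first item. For the second, accept exactly when there is an output and it is within distance $\eps/2$ of the property.
\end{proof}

Decomposability was used only through Lemma \ref{lem:learn}. The same proof shows that any property whose members can be learned to distance $c\eps$ from $s$ ordinary samples, with probability $9/10$, has an $\eps$-test with $s+O(1/\eps^2)$ adaptive queries or $s+O(\log n/\eps^2)$ non-adaptive ones.

\section{Weighing many elements at once}

We now turn to atlases. For $x$ in the support of $\mu$, define
\[
r(x)=1+\sum_{y\ne x}\frac{\mu(y)}{\mu(x)+\mu(y)},\qquad
h(x)=\mu(x)+\sum_{y\ne x}\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}.
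\]
Then $\mu(x)=h(x)/r(x)$, and we estimate the two factors separately. In a \emph{duel} of $x$ we draw $y$ from $\mu$ and query $\{x,y\}$. We say that $x$ \emph{wins} if it is the answer, which happens with probability $h(x)$. For $r(x)$ we use the following random experiment.

\begin{definition}[race]
Give each $y$ an exponential arrival time of rate $\mu(y)$ and a uniform label $U_y\in[0,1]$, all independent. Elements of weight zero never arrive. Start a counter at $\kappa=0$. When $y$ arrives, set $Z(y)=2^\kappa$, and then increase $\kappa$ by one if $U_y\le2^{-\kappa}$.
\end{definition}

\begin{lemma}\label{lem:race}
For $x$ in the support, $\E Z(x)=r(x)$ and $\operatorname{Var}Z(x)\le2r(x)^2$. For any given subset $X$ of the support, the values $(Z(x))_{x\in X}$ can be generated, with their correct joint distribution, using an expected number of at most $|X|+\log(n+1)$ queries.
\end{lemma}
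\begin{proof}
Fix the order of arrival. Each arrival increases $2^\kappa$ by $1$ in conditional expectation, and $4^\kappa$ by $3\cdot2^\kappa$. So after $j$ arrivals, $\E2^\kappa=j+1$ and $\E4^\kappa=1+\frac32j(j+1)\le\frac32(j+1)^2$.

Let $J$ be the number of arrivals before $x$. An element $y$ precedes $x$ with probability $\beta_y=\mu(y)/(\mu(x)+\mu(y))$, so $\E(J+1)=r(x)$. Three distinct elements arrive in the order $y,y',x$ with probability $\beta_{y'}\mu(y)/(\mu(x)+\mu(y)+\mu(y'))\le\beta_y\beta_{y'}$. Hence $\E J(J-1)\le2(\E J)^2$, which gives $\E(J+1)^2\le2r(x)^2$. It follows that $\E Z(x)=r(x)$ and $\E Z(x)^2\le3r(x)^2$.

To generate the values, draw all labels. Repeatedly query the set of all $y$ that have not yet been returned and satisfy $y\in X$ or $U_y\le2^{-\kappa}$. Treat the answer as the next arrival, and stop when all of $X$ has arrived. An arrival outside the queried set affects neither the counter nor the required values. The set only shrinks, so all of its members are still waiting. By memorylessness, the first of them to arrive is distributed as the answer to the query.

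Every query returns a new member of $X$ or increases $\kappa$. By Jensen's inequality, the expected final value of $\kappa$ is at most $\log(n+1)$.
\end{proof}

Consider an infinite sequence of races $Z_1,Z_2,\ldots$, and for each $x$ in the support an infinite sequence of duels, all independent. If $x$ wins $V_m(x)$ of its first $m$ duels, put
\[
\hat h=\frac{V_m(x)+1}{m+1},\qquad\hat r=\frac1m\sum_{i\le m}Z_i(x),\qquad p_m(x)=\hat h/\hat r.
\]
Thus $p_m$ is a random function on the entire support, whose definition does not depend on where we choose to evaluate it. This is what will allow us to handle the correlations between its values.

We measure errors by $\Delta(a,b)=|a-b|/\max\{a,b\}=1-\exp(-|\ln(a/b)|)$. Since $1-\exp(-u)$ is increasing and subadditive, $\Delta$ is a metric on the positive reals, and $\Delta(a/b,a'/b')\le\Delta(a,a')+\Delta(b,b')$.

\begin{lemma}\label{lem:weigh}
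If $x$ is drawn from $\mu$ independently of $p_m$, then
\[
\E\,\Delta(p_m(x),\mu(x))^{3/2}=O(m^{-3/4})\qquad\text{and}\qquad\E[1/p_m(x)]\le n.
\]
\end{lemma}
\begin{proof}
First fix $x$, and write $h=h(x)$ and $r=r(x)$. We have $\E(\hat h-h)^2\le h/m+1/m^2$. Together with $\Delta\le1$, this gives $\E\Delta(\hat h,h)^2\le2/(mh)$. Lemma \ref{lem:race} gives $\E\Delta(\hat r,r)^2\le2/m$. Hence $\E\Delta(p_m(x),\mu(x))^2\le8/(mh)$.

Order the support by nondecreasing weight, and let $u_x$ be the total weight up to and including $x$. Then $h(x)\ge u_x/2$, so $\sum_x\mu(x)h(x)^{-3/4}\le2\int_0^1u^{-3/4}du=8$. Jensen's inequality now gives the first claim.

For a fixed $x$, the binomial formula gives $\E[1/\hat h]=(1-(1-h)^{m+1})/h\le1/h$. By independence, $\E[1/p_m(x)]\le r/h=1/\mu(x)$. Averaging over $x$ gives the second claim.
\end{proof}

\section{Learning all short atlases together}

We represent atlases by functions on $(0,\infty)$. Let $N^\mu_x=\one_{(0,\mu(x))}$. For any family $F=(F_x)_{x\in[n]}$ of integrable functions, write
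\[
F_I=\sum_{x\in I}F_x,\qquad\|F\|_{(k)}=\max_\cI\sum_{I\in\cI}\|F_I\|_1,
\]
where $\cI$ ranges over the partitions of $[n]$ into at most $k$ intervals. This is a seminorm, and it is bounded by $\sum_x\|F_x\|_1$. Note that $N_I^\mu$ depends only on the multiset of values of $\mu$ on $I$.

\begin{observation}\label{obs:sort}
The distance from $\mu$ to the set of distributions conforming to the atlas of $\chi$ over $\cI$ equals $\sum_{I\in\cI}\|N^\mu_I-N^\chi_I\|_1$. It is attained by ordering the values of $\chi$ like those of $\mu$ in every interval.
\end{observation}
\begin{proof}
Every conforming $\chi'$ satisfies $d(\mu,\chi')=\sum_x\|N_x^\mu-N_x^{\chi'}\|_1\ge\sum_I\|N_I^\mu-N_I^\chi\|_1$. Equality holds when the orders agree, because then the level sets of $\mu$ and $\chi'$ within each interval are nested.
\end{proof}

Our goal is therefore to approximate $N^\mu$ in the seminorm. Let $\phi_a=\one_{(0,a)}/a$. Then $N_x^\mu=\mu(x)\phi_{\mu(x)}$ and $\|\phi_a-\phi_b\|_1=2\Delta(a,b)$. The following algorithm learns the heavy elements directly. For the others, it obtains the factor $\mu(x)$ by sampling, and approximates $\phi_{\mu(x)}$ by a telescoping sum whose more precise terms use fewer samples.

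\begin{algo}[learning atlases, for $\eps n>2k$]\label{alg:atlas}
Put $\tau=\eps/k$, $\Lambda=\log(n\tau)$ and $\ell=\lceil\log(1/\eps)\rceil$.
\begin{enumerate}
\item Draw $\lceil k/\eps^3\rceil$ samples, and let $H$ be the set of elements with empirical frequency at least $\tau/2$. Draw as many fresh samples, with empirical distribution $\hat\mu$. For $x\in H$ set $F_x=N_x^{\hat\mu}$.
\item For $j=0,\ldots,\ell$, draw a list $X_j$ of $n_j=\lceil k\Lambda\eps^{-5/2}2^{-3j/2}\rceil$ samples, with empirical distribution $\hat\mu_j$.
\item For $x\notin H$ in the support, let $q_j(x)=\min\{\tau,p_{4^j}(x)\}$ and
\[
\xi_0(x)=\phi_{q_0(x)},\qquad\xi_j(x)=\phi_{q_j(x)}-\phi_{q_{j-1}(x)}\quad(j\ge1).
\]
For other $x$ let $\xi_j(x)=0$. Evaluate each $\xi_j$ on $X_j$. To do so, for each $i\le4^\ell$ generate the $i$th race and the $i$th duels once, for the union of the lists $X_j$ with $4^j\ge i$.
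\item For $x\notin H$ set $F_x=\sum_{j=0}^\ell\hat\mu_j(x)\xi_j(x)$. Output $F$.
\end{enumerate}
\end{algo}

To analyze it, we bound the sampling error of one list. Let $w(u)=u\,(1+(nu)^{-1/3})$. Splitting the integral at $1/n$ gives $\int_0^\tau du/w(u)\le3+\ln(n\tau)\le4\Lambda$.

\begin{lemma}\label{lem:uniform}
Let $\xi$ assign to each $x\in[n]$ a fixed step function supported in $(0,\tau)$. Let $\tilde\mu$ be the empirical distribution of $s$ samples of $\mu$. Then, with $x$ drawn from $\mu$ on the right side,
\[
\E\big\|\big((\tilde\mu(x)-\mu(x))\xi(x)\big)_x\big\|_{(k)}
=O\left(\sqrt{\frac{k\Lambda}s\,\E\!\int\xi(x)^2w}+\sqrt{\frac{k\log(2+s/k)}s\,\E\|\xi(x)\|_1^2}\right).
\]
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_s$ be the samples, and let $\sigma_1,\ldots,\sigma_s$ be independent uniform signs. By symmetrization, the left side is at most $\frac2s\E\max_\cI Y_\cI$, where $Y_\cI=\sum_{I\in\cI}\|\sum_{i:x_i\in I}\sigma_i\xi(x_i)\|_1$.

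Fix the samples. For every $\cI$, the Cauchy--Schwarz inequality gives
\[
\E_\sigma Y_\cI\le\sum_{I\in\cI}\int_0^\tau\Big(\sum_{i:x_i\in I}\xi(x_i)^2\Big)^{1/2}\le\Big(4k\Lambda\sum_i\int\xi(x_i)^2w\Big)^{1/2}.
\]
The function $Y_\cI$ depends only on how $\cI$ splits the sorted samples. So there are at most $\binom{s+k}k$ such functions, and $\ln\binom{s+k}k=O(k\log(2+s/k))$. Flipping $\sigma_i$ changes each of them by at most $2\|\xi(x_i)\|_1$. Apply Lemma \ref{lem:tools}(3), and then average over the samples using Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:atlaserr}
The output of Algorithm \ref{alg:atlas} satisfies $\E\|F-N^\mu\|_{(k)}=O(\eps)$.
\end{lemma}
\begin{proof}
Since $|H|\le2k/\eps$, the elements of $H$ contribute $O(\eps)$ by \eqref{eq:emp}. For the other elements of the support,
\begin{equation}\label{eq:split}
F_x-N_x^\mu=\mu(x)\big(\phi_{q_\ell(x)}-\phi_{\mu(x)}\big)+\sum_{j=0}^\ell(\hat\mu_j(x)-\mu(x))\xi_j(x).
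\end{equation}
Consider the first term. For the elements with $\mu(x)\le\tau$, truncation at $\tau$ does not increase the error, so by Lemma \ref{lem:weigh} they contribute $O(2^{-\ell})=O(\eps)$. By Chebyshev's inequality, an element with $\mu(x)>\tau$ is outside $H$ with probability at most $4\eps^2$, so such elements contribute at most $8\eps^2$.

For the remaining terms we need the moments of $\xi_j$. If $a\le b$ and $\delta=\Delta(a,b)$, then since $w$ is increasing,
\[
\int(\phi_a-\phi_b)^2w\le\delta^2\frac{w(a)}a+\delta\frac{w(b)}b\le2\delta\big(1+(na)^{-1/3}\big).
\]
Likewise $\int\phi_a^2w\le1+(na)^{-1/3}$. Let $x$ be drawn from $\mu$, and define $q_j$ by the same formula on $H$. Lemma \ref{lem:weigh} and the triangle inequality give $\E\Delta(q_j(x),q_{j-1}(x))^{3/2}=O(2^{-3j/2})$. Also $\E[1/(nq_j(x))]\le1+1/(n\tau)\le2$. H\"older's inequality with exponents $3/2$ and $3$, and the bound $\Delta\le1$, now give respectively
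\[
\E\int\xi_j(x)^2w=O(2^{-j}),\qquad\E\|\xi_j(x)\|_1^2=O(2^{-3j/2})\qquad(j\ge0).
\]

Condition on $H$ and on the complete races and duels. This fixes the maps $\xi_j$, and leaves the lists $X_j$ independent samples of $\mu$. Apply Lemma \ref{lem:uniform} to each list, and remove the conditioning by Jensen's inequality. Since $\log(2+n_j/k)=O(\Lambda\log(2/\eps))$, the $j$th summand in \eqref{eq:split} contributes
\[
O\Big(\eps^{5/4}2^{j/4}+\eps^{5/4}\sqrt{\log(2/\eps)}\Big).
\]
The sum of these over $0\le j\le\ell$ is $O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:atlascost}
The expected number of queries made by Algorithm \ref{alg:atlas} is $O(k\Lambda/\eps^3)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:race}, it is $O(k/\eps^3+\sum_j4^jn_j+4^\ell\log n)$. The middle term is $O(k\Lambda\eps^{-5/2}2^{\ell/2}+4^\ell)=O(k\Lambda/\eps^3)$. For the last, use $\log n=\Lambda+\log(k/\eps)\le2k\Lambda/\eps$.
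\end{proof}

\begin{theorem}\label{thm:atlas}
Each of the following tasks can be performed, with success probability at least $2/3$, using $O\big(k\eps^{-3}\log(1+\eps n/k)\big)$ adaptive conditional queries.
\begin{enumerate}
\item For an arbitrary $\mu$, construct a family $F$ with $\|F-N^\mu\|_{(k)}\le\eps$.
\item For a property $\cC$ that is $k$-characterized by atlases, where $k=k(\eps/2,n)$, and for any $\eta\ge0$, distinguish $d(\mu,\cC)\le\eta$ from $d(\mu,\cC)>\eta+\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\eps'$ be a sufficiently small constant multiple of $\eps$. If $\eps'n\le2k$, then the claimed bound is $\Theta(n/\eps^2)$. In this case we take $F=N^{\hat\mu}$ for an empirical distribution $\hat\mu$, and use \eqref{eq:emp}. Otherwise, run Algorithm \ref{alg:atlas} with $\eps'$, and abort if it exceeds ten times the bound of Lemma \ref{lem:atlascost}. Lemma \ref{lem:atlaserr} and Markov's inequality give the first item.

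For the second, take the atlases that characterize $\cC$ with $\gamma=\eps/2$. Let $D$ be the distance from $\mu$ to the set of distributions conforming to one of them, so that $d(\mu,\cC)-\eps/2\le D\le d(\mu,\cC)$. Construct $F$ with accuracy $\eps/4$. Substituting $F$ for $N^\mu$ in Observation \ref{obs:sort}, and taking the infimum over the atlases, estimates $D$ to within $\eps/4$. Accept if the estimate is at most $\eta+\eps/4$.
\end{proof}

\section{Matching lower bounds}

In this section $\eps\le1/30$.

\subsection{Adaptive tests}

Let $\mu_0$ be a distribution, and let $P_1^+,P_1^-,\ldots,P_D^+,P_D^-$ be disjoint sets, each of $\mu_0$-weight at least $1/(6D)$. For $x\in P_i^\pm$ put $c_x=\pm1/(6D\mu_0(P_i^\pm))\in[-1,1]$. Let $\eta=15\eps$. For $z\in\{\pm1\}^D$, define
\[
\mu_z(x)=\mu_0(x)(1+\eta z_ic_x)\quad\text{for }x\in P_i^+\cup P_i^-,
\]
and $\mu_z(x)=\mu_0(x)$ elsewhere. Each $\mu_z$ is a distribution. Every coordinate in which $z$ and $z'$ differ contributes $10\eps/D$ to $d(\mu_z,\mu_{z'})$.

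\begin{lemma}\label{lem:code}
There is a nonempty set $K\subseteq\{\pm1\}^D$ such that every $\eps$-test for $\{\mu_z:z\in K\}$ makes $\Omega(D/\eps^2)$ queries, even if the input is promised to be of the form $\mu_z$.
\end{lemma}
\begin{proof}
Put $\beta=10^{-5}$. We first simulate any algorithm making $q\le\beta^3D/\eta^2$ queries by one that reads few coordinates of $z$.

Let coin $i$ produce independent signs of mean $\eta z_i$. A query $S$ with $\mu_0(S)=0$ can be answered without knowing $z$. For any other $S$, draw $x$ from $\mu_0$ conditioned on $S$. If $x\in P_i^\pm$, toss coin $i$ to get a sign $\sigma$, and return $x$ with probability $(1+\sigma c_x)/2$. If $x$ is in none of the sets, return it with probability $1/2$. Repeat until an element is returned. A drawn $x$ is returned with probability $\mu_z(x)/(2\mu_0(x))\ge1/4$. So the simulation is exact, and it uses at most $4q$ tosses in expectation.

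Let $m=\lfloor\beta^2/\eta^2\rfloor$. The relative entropy between the two possible laws of a toss is at most $3\eta^2$. By Pinsker's inequality, the two possible laws of the first $m$ tosses of a coin can be coupled so that the sequences differ with probability at most $2\beta$. Generate such a coupled pair for every coin. We then need to read $z_i$ only if its two sequences differ, or if coin $i$ is tossed more than $m$ times. For every $z$, the expected number of coordinates read is at most $2\beta D+4q/(m+1)\le10^{-4}D$.

If $D<100$, let $K$ consist of the all-ones vector. With probability at least $99/100$ nothing is read, so the algorithm cannot distinguish this vector from its negation.

If $D\ge100$, we use the fact that a Hamming ball of radius $D/10$ has at most $2^{0.47D}$ points. By the Gilbert--Varshamov bound, there is a binary linear code with distance greater than $D/10$ and at least $2^{0.53D}$ words. Let $K$ be its dual, written with signs. Then $|K|\le2^{0.47D}$, and any $\lfloor D/10\rfloor$ coordinates of a uniform member of $K$ are uniform and independent. A uniform $z\in\{\pm1\}^D$ is within Hamming distance $D/10$ of $K$ with probability at most $2^{-0.06D}\le1/64$. Otherwise $\mu_z$ is at distance more than $\eps$ from the property.

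Stop the simulation if it tries to read more than $D/10$ coordinates, which happens with probability at most $10^{-3}$. The stopped simulation accepts a uniform member of $K$ and a uniform vector with the same probability. So the original algorithm is not an $\eps$-test.
\end{proof}

\begin{theorem}\label{thm:lowerA}
Let $1\le L,k\le n$.
\begin{enumerate}
\item Some property whose members are $(\gamma,L)$-decomposable for all $\gamma$ requires $\Omega(L/\eps^2)$ adaptive conditional queries to $\eps$-test.
\item Some property that is $k$-characterized by atlases, for the constant function $k$, requires $\Omega\big(k\eps^{-3}\log(1+\eps n/k)\big)$ adaptive conditional queries to $\eps$-test. For $k=1$ it is label-invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
For $L=1$, the first item is the $\Omega(1/\eps^2)$ lower bound for testing uniformity \cite{CRS}. For $L\ge2$, put $D=\lfloor L/2\rfloor$ and partition $[n]$ into $2D$ intervals $P_i^\pm$. Let $\mu_0$ spread weight $1/(2D)$ uniformly over each of them. Every $\mu_z$ is an $L$-histogram, so Lemma \ref{lem:code} gives the claim.

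For the second item, partition $[n]$ into $k$ intervals, called blocks, each of length at least $s=\lfloor n/k\rfloor$. Put $\lambda=1+4\eta$. Start each block with consecutive runs of lengths $\lceil\lambda^j\rceil$ for $j=0,\ldots,r-1$, where $r\ge1$ is maximal subject to their total length being at most $s$. Maximality gives $s<2(\lambda^{r+1}-1)/(4\eta)$, and hence
\[
r\ge\frac{\ln(1+2\eta s)}{8\eta}=\Omega\big(\eps^{-1}\log(1+\eps n/k)\big).
\]
Let $\mu_0$ be proportional to $\lambda^{-j}$ on every $j$th run, and zero outside the runs. Before normalization every run has weight in $[1,2]$, so its $\mu_0$-weight is at least $1/(2kr)$. We have $kr\ge2$, because $n\ge8$ and $\lambda\le3$. Thus $D=\lfloor kr/2\rfloor\ge kr/3$, and any $2D$ of the runs can serve as the sets $P_i^\pm$.

Take $K$ from Lemma \ref{lem:code}, and let $\cC$ consist of all distributions obtained from some $\mu_z$, $z\in K$, by permutations within the blocks. The atlases of these $\mu_z$ over the blocks characterize $\cC$ exactly. Since $\lambda(1-\eta)\ge1+\eta$, every $\mu_z$ is nonincreasing on each block. By Observation \ref{obs:sort}, $d(\mu_z,\cC)=\min_{z'\in K}d(\mu_z,\mu_{z'})$ for all $z$. Hence testing $\cC$ requires $\Omega(D/\eps^2)$ queries.
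\end{proof}

\subsection{Non-adaptive tests}

\begin{theorem}\label{thm:lowerN}
Every non-adaptive $\eps$-test for the property of being uniform on some interval makes $\Omega(\log n/\eps^2)$ queries. Consequently, for every $3\le L\le n$, some $L$-decomposable property requires $\Omega((L+\log n)/\eps^2)$ non-adaptive queries.
\end{theorem}
\begin{proof}
The property consists of $3$-histograms, so the second statement follows from the first and Theorem \ref{thm:lowerA}.

Let $\ell=\lfloor\log n\rfloor$ and $\eta=3\eps$. Choose $j$ uniformly from $\{3,\ldots,\ell\}$, and then a uniform dyadic interval $I\subseteq[2^\ell]$ of length $2^j$. The positive instance is uniform on $I$. For the negative instance we perturb it as in \cite{Pan}. Split $I$ into consecutive pairs, give the two elements of each pair opposite signs $z_x$, uniformly and independently between pairs, and set $\mu(x)=(1+\eta z_x)/|I|$ on $I$. A member of the property is constant on all but at most two pairs. Each pair on which it is constant contributes at least $2\eta/|I|$ to its distance from $\mu$. So the negative instance is at distance at least $\eta/2>\eps$ from the property.

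Fix queries $S_1,\ldots,S_q$, and let $m_i=|S_i\cap I|$ and $\Gamma=\sum_{i:m_i\ge1}m_i^{-1/2}$. We first show that, given $I$, the total variation distance between the answers in the two cases is $O(\eta\sqrt\Gamma)$. Queries with $m_i=0$ have the same law in both cases, and we omit them. Let $\langle\cdot\rangle_i$ denote the average over $S_i\cap I$, and let $z'$ be an independent copy of $z$. The second moment of the likelihood ratio is
\[
\E_{z,z'}\prod_i\left(1+\eta^2\frac{\langle zz'\rangle_i-\langle z\rangle_i\langle z'\rangle_i}{(1+\eta\langle z\rangle_i)(1+\eta\langle z'\rangle_i)}\right)
\le\E_{z,z'}\exp\Big(4\eta^2\sum_i\big(|\langle zz'\rangle_i|+|\langle z\rangle_i|\big)\Big).
\]
Each of $\sqrt{m_i}\langle zz'\rangle_i$ and $\sqrt{m_i}\langle z\rangle_i$ is a weighted sum $\zeta$ of independent uniform signs, with variance at most $2$. Such a sum is sub-Gaussian, so $\E\exp(u|\zeta|)\le1+O(u)$ for $0\le u\le1$. The exponent above is a convex combination of variables $8\eta^2\Gamma|\zeta|$. By convexity, the second moment is $1+O(\eta^2\Gamma)$ when $8\eta^2\Gamma\le1$. This gives the claimed distance bound, which is trivial for larger $\Gamma$.

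It remains to average over $I$. Follow a uniformly random path down the dyadic tree, and count the elements of $S_i$ in the current interval. The count never increases, and at each step it drops to at most half its value with probability at least $1/2$. So for each integer $a\ge0$, it stays in $[2^a,2^{a+1})$ for at most two levels in expectation. Therefore
\[
\E\Gamma\le\frac q{\ell-2}\sum_{a\ge0}2\cdot2^{-a/2}\le\frac{7q}{\ell-2}.
\]
For every choice of queries, the acceptance probabilities in the two cases thus differ by $O(\eta\sqrt{q/\log n})$. A test needs a difference of at least $1/3$, so $q=\Omega(\log n/\eps^2)$.
\end{proof}

\end{document}
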